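\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp boundary estimates for the porous medium\\ equation with nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the porous medium equation with mobility $|u|^{m_1}$ and spectral fractional pressure $(-\Delta)^{-s}(|u|^{m_2-1}u)$. For all $m_1,m_2>0$ and $0<s<1$ we construct weak solutions whose $L^\infty$ bound and smoothing effect carry the optimal boundary profile. When $m_1+m_2\ge1$, and in a range below $1$, we prove a global Harnack principle with constants independent of the data. In particular, the boundary condition is attained pointwise for $s\le1/2$ and is lost for $s>1/2$.
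\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $\Omega\subset\mR^N$, $N\ge1$, be a bounded connected open set with $C^\infty$ boundary, and let $m_1,m_2>0$ and $0<s<1$. We are concerned with the problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu-\dive\big(|u|^{m_1}\nabla(-\Delta)^{-s}(|u|^{m_2-1}u)\big)=f&\text{in }\Omega_T=\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Powers of $-\Delta$ are spectral powers of the Dirichlet Laplacian. With $\sigma=1-s$,
\begin{equation}\label{semi}
\cG\xi:=(-\Delta)^{-s}\xi=\frac1{\Gamma(s)}\int_0^\infty e^{t\Delta}\xi\,\frac{dt}{t^{1-s}},\qquad
(-\Delta)^{\sigma}\xi=\frac\sigma{\Gamma(s)}\int_0^\infty(\xi-e^{t\Delta}\xi)\frac{dt}{t^{2-s}}.
\end{equation}

Nguyen and V\'azquez \cite[Theorems 1 and 2]{NV} constructed weak solutions of \eqref{P} that satisfy energy estimates, an $L^q$--$L^\infty$ smoothing effect and, if $m_1+m_2>1$, a universal upper bound. They expected positive solutions to have the size of that bound for large times. Our purpose is to replace their $L^\infty$ estimates by pointwise estimates that are sharp up to the boundary, and to prove matching lower bounds.

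\medskip
\emph{Earlier work.} In $\mR^N$ the model with $m_1=m_2=1$ was studied by Caffarelli and V\'azquez \cite{CV}. Existence and decay for other exponents are treated in \cite{BIK,STV,DD}, and H\"older regularity in \cite{CSV,ITV}. On the torus, positivity and lower barriers for Riesz and Coulomb pressures are obtained in \cite{Ch,CE}. In bounded domains, besides \cite{NV}, there are the existence result \cite{HN} for $m_1=m_2=1$ and the convergent scheme \cite{TGJ} for the Riesz pressure. We know of no earlier pointwise boundary estimate or lower bound for \eqref{P} with $m_1>0$.

Two-sided estimates up to the boundary are called global Harnack principles. For local diffusion they go back to \cite{AP,DKV}. For the fractional porous medium equation, which is the case $m_1=0$, see \cite{BV,BFR,BFV} and the recent refinement \cite{HJX}. That theory rests on the comparison principle and on a dual equation for the potential of $u$. Neither is available for a nonlocal pressure; see \cite{CV,TGJ}.

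\medskip
\noindent{\bf\large Definition and main results}

\smallskip
Put $\gamma=m_1+m_2$, $[z]^m=|z|^{m-1}z$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $\HH^\theta$ be the domain of $(-\Delta)^{\theta/2}$, with norm $\|(-\Delta)^{\theta/2}\xi\|_2$.

\begin{definition}
A weak solution of \eqref{P} is a function $u\in L^\infty(\Omega_T)$ with $[u]^\gamma\in L^2(0,T;\HH^\sigma)$ such that, for all $\varphi\in C_c^2(\Omega\times[0,T))$,
\[
-\int_{\Omega_T}u\varphi_t+\int_0^T\big\langle\nabla\cG[u]^{m_2},|u|^{m_1}\nabla\varphi\big\rangle\,dt=\int_\Omega u_0\varphi(0)+\int_{\Omega_T}f\varphi .
\]
\end{definition}

The bracket is the Sobolev duality described in the Appendix. By \eqref{flux}, such a function is a weak solution in the sense of \cite{NV}. The boundary profile will be
\begin{equation}\label{h}
h(\rho)=\begin{cases}\rho^{(1-2s)/\gamma}&\text{if }s<1/2,\\
\big(\log(e+1/\rho)\big)^{-1/\gamma}&\text{if }s=1/2,\\
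1&\text{if }s>1/2.\end{cases}
\end{equation}
Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $s,m_1,m_2,\Omega$.

\begin{theorem}\label{T1}
Let $u_0\in L^\infty(\Omega)$ and $f\in L^\infty(\Omega\times(0,\infty))$, of any sign. There is a weakly continuous $u:[0,\infty)\to L^2(\Omega)$ that is a weak solution of \eqref{P} for every $T$ and satisfies the following for all $t>0$.

\smallskip
\noindent{\rm\bf(I)} $L^1$ estimate: $\|u^\pm(t)\|_1\le\|u_0^\pm\|_1+\|f^\pm\|_{L^1(\Omega_t)}$.

\smallskip
\noindent{\rm\bf(II)} Energy estimates: if $\Theta\in W^{2,1}_{loc}(\mR)$, $\Psi\in W^{1,1}_{loc}(\mR)$, $\Theta(0)=\Theta'(0)=\Psi(0)=0$ and $\Psi'(z)^2\le m_2|z|^{\gamma-1}\Theta''(z)$, then
\begin{equation}\label{energy}
\int_\Omega\Theta(u(t))+\int_0^t\|\Psi(u)\|_{\HH^\sigma}^2\le\int_\Omega\Theta(u_0)+\int_0^t\!\!\int_\Omega f\,\Theta'(u).
\end{equation}

\noindent{\rm\bf(III)} Pointwise bound: with $M=\|u_0\|_\infty+t\|f\|_{L^\infty(\Omega_t)}$,
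\begin{equation}\label{upper}
|u(x,t)|\le M\min\Big\{1,\;C\,\frac{h(d(x))}{h(\ell)}\Big\},\qquad \ell=\min\big\{1,(M^{\gamma-1}t)^{\frac1{2\sigma}}\big\}.
\end{equation}

\noindent{\rm\bf(IV)} Pointwise smoothing effect: let $f=0$, $q\ge1$ and $\vartheta:=N(\gamma-1)+2\sigma q>0$. Then \eqref{upper} also holds with $M=C_q\|u_0\|_q^{2\sigma q/\vartheta}\,t^{-N/\vartheta}$. If $\gamma>1$, moreover,
\[
|u(x,t)|\le C\,t^{-\frac1{\gamma-1}}\,h(d(x)).
\]
\end{theorem}

Discarding the factors $h$ in (III) and (IV) gives the $L^\infty$ bound, the smoothing effect and the universal bound of \cite{NV}. The $L^q$ energy estimate of that paper, and the truncated estimates behind its parts (Ia) and (Ib), are instances of (II). We recover its fixed-time $\HH^\sigma$ estimate only on average over $(t,2t)$.

The second theorem shows that $h$ cannot be improved for any value of the parameters.

\begin{theorem}\label{T2}
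Let $f=0$, $u_0\ge0$, $u_0\not\equiv0$, and let $u$ be the solution constructed in Theorem \ref{T1}. Let $T^*\in(0,\infty]$ be its extinction time. Then $T^*<\infty$ if and only if $\gamma<1$.

\smallskip
\noindent{\rm\bf(a)} If $m_1<1$, then for every $t\in(0,T^*)$ the quotient $u(\cdot,t)/h(d)$ is bounded above and below in $\Omega$ by positive constants, which depend on $u$ and $t$.

\smallskip
\noindent{\rm\bf(b)} If $\gamma>1-\sigma m_2/N$, in particular if $\gamma\ge1$, there is $t_*<T^*$, depending on $u$, such that
\begin{equation}\label{GHP}
c\,A(t)\,h(d(x))\le u(x,t)\le C\,A(t)\,h(d(x))\qquad\text{for }x\in\Omega,\ t_*<t<T^*,
\end{equation}
where
\[
A(t)=\begin{cases}t^{-1/(\gamma-1)}&\text{if }\gamma>1,\\ \|u(t)\|_\infty&\text{if }\gamma=1,\\ (T^*-t)^{1/(1-\gamma)}&\text{if }\gamma<1.\end{cases}
\]
\end{theorem}

Every pair $(m_1,m_2)$ falls under (a) or (b). The case $\gamma>1$ confirms the expectation of \cite{NV}, and shows that every vacuum region is filled in finite time. For $s>1/2$ the solution becomes bounded away from zero in all of $\Omega$, even if $u_0$ has compact support.

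The profile can be guessed by asking for a finite and nonzero outgoing flux. If $u\sim d^\alpha$ and $s<1/2$, the flux is of order $d^{\alpha\gamma+2s-1}$, which suggests $\alpha=(1-2s)/\gamma$. This differs from the case $m_1=0$, where the profile is governed by the first eigenfunction \cite{BFV}.

The proofs rest on one observation. Although solutions cannot be compared with each other, there is a function $\Phi$ comparable to $h(d)$ such that the linear operator $-\dive(\Phi^{m_1}\nabla\cG\,\cdot)$ has a \emph{positive} jump kernel (Section \ref{S2}). This yields inequalities of Kruzhkov type \cite{Kr} for $(u-\lambda(t)\Phi)^\pm$ (Sections \ref{S3} and \ref{S4}). Theorem \ref{T1} is proved in Section \ref{S4}, and Theorem \ref{T2} in Sections \ref{S5} and \ref{S6}. Comparison with special barriers was used in $\mR^N$ to prove finite propagation \cite{CV,Im}. The treatment of the flux by duality is taken from \cite{NV}.

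\medskip
\noindent{\sc Notation.} We write $z^\pm=\max\{\pm z,0\}$, $R=|x-y|$ and $\partial_d=\nabla d(x)\cdot\nabla_x$. Spatial integrals without a domain are over $\Omega$. Pointwise statements on $u(\cdot,t)$ hold for a.e.\ $x$.

\section{A weighted fractional Laplacian}\label{S2}

Let $H$ be the Dirichlet heat kernel. The kernels associated with \eqref{semi} are
\[
G(x,y)=\frac1{\Gamma(s)}\int_0^\infty H(t,x,y)\,t^{s-1}dt,\qquad K(x,y)=\frac\sigma{\Gamma(s)}\int_0^\infty H(t,x,y)\,t^{s-2}dt .
\]
By the heat kernel bounds recalled in the Appendix, $K\le CR^{-N-2\sigma}$ and
\begin{gather}
|\nabla_x^jG|\le CR^{2s-N-j}\min\{1,d(y)/R\},\qquad j=1,2,\label{Gup}\\
\min\{G,R^2K\}\ge cR^{2s-N}\min\{1,d(x)d(y)/R^2\}.\label{Glow}
\end{gather}
Hence, for each $L\ge1$,
\begin{equation}\label{near}
|\nabla_xG|\le C_LRK,\qquad|\nabla_xG|^2\le C_LR^{2s-N}K\qquad\text{if }R\le Ld(x).
\end{equation}

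\begin{lemma}\label{Lsign}
There are $L\ge2$ and $\eps_0>0$ such that $d$ is smooth in $\{d\le2\eps_0\}$ and, when $d(x)\le\eps_0$,
\begin{align}
\partial_dG(x,y)&\ge c\,d(y)R^{-N-2\sigma}&&\text{if }R\ge Ld(x),\label{far}\\
\partial_dG(x,y)&\ge-\tfrac3{4\sigma}\,d(x)K(x,y)&&\text{for all }y\ne x.\label{all}
\end{align}
\end{lemma}

\begin{proof}
1. Let $R\ge2d(x)$. The function $G(\cdot,y)$ vanishes at the boundary point nearest to $x$. Taylor's formula, \eqref{Gup} and \eqref{Glow} give
\[
\partial_dG\ge\frac{G}{d(x)}-Cd(x)d(y)R^{2s-N-3}\ge\Big(c-C\frac{d(x)}R\Big)d(y)R^{-N-2\sigma}.
\]
This proves \eqref{far} for a large $L$, which we now fix.

2. The heat kernel of the half-space $\{x_N>0\}$ is
\[
H_0=2(4\pi t)^{-N/2}e^{-(|x'-y'|^2+x_N^2+y_N^2)/4t}\sinh\frac{x_Ny_N}{2t}.
\]
Thus $\partial_{x_N}H_0\ge-\frac{x_N}{2t}H_0$, and the corresponding kernels satisfy $\partial_{x_N}G_0\ge-\frac{x_N}{2\sigma}K_0$. Therefore
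\[
F_0(y):=\big(\partial_{x_N}G_0+\tfrac3{4\sigma}K_0\big)(e_N,y)\ge\tfrac1{4\sigma}K_0(e_N,y).
\]
It follows that $F_0(y)/y_N$ extends to a positive continuous function on $\{y_N\ge0\}\setminus\{e_N\}$.

3. Suppose that \eqref{all} fails at points $(x_k,y_k)$ with $d(x_k)\to0$. By \eqref{far} and \eqref{near}, $c\le|x_k-y_k|/d(x_k)\le L$. After a rigid motion and a dilation by $1/d(x_k)$, we have $x_k=e_N$, the nearest boundary point is $0$, and the domains $\Omega_k$ converge locally smoothly to the half-space. Along a subsequence, $y_k\to y\neq e_N$.

Define $F_k$ as $F_0$, using the kernels of $\Omega_k$. Then $F_k(y_k)<0$ and $F_k=0$ on $\partial\Omega_k$. The heat kernels converge to $H_0$ by domain monotonicity, and \eqref{H1} without the factor $e^{-ct}$ is invariant under dilations. Hence $F_k\to F_0$ pointwise, and the $F_k$ are bounded in $C^2$ up to the boundary, away from $e_N$. So $F_k(y_k)/\operatorname{dist}(y_k,\partial\Omega_k)$ tends to the value of $F_0/y_N$ at $y$. This value is positive, a contradiction.
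\end{proof}

We now define the barrier. Let $\phi_0(\rho)$ be $\rho^{(1-2s)/\gamma}$, $|\log\rho|^{-1/\gamma}$ or $1+\rho^{2s-1}$, according as $s<1/2$, $s=1/2$ or $s>1/2$. In each case $0<m_1\rho\phi_0'\le\sigma\phi_0$ near $0$. Multiplying $(\log\phi_0)'$ by a cutoff, we obtain a smooth $\phi:(0,\infty)\to(0,1]$ that is a multiple of $\phi_0$ near $0$, equals $1$ on $[\eps_0,\infty)$, and satisfies
\begin{equation}\label{phi}
0\le m_1\rho\,\phi'(\rho)\le\sigma\phi(\rho).
\end{equation}
It is comparable to $h$ on bounded intervals. Set $\bb=\phi^{m_1}$, $\vv=\phi^{m_2}$ and
\begin{gather*}
\Phi=\phi(d),\qquad b=\Phi^{m_1},\qquad V=\Phi^{m_2},\qquad P=\cG V,\qquad\omega=1+|\nabla b|,\\
\cL\xi=-\dive(b\nabla\cG\xi),\qquad g=\cL V,\qquad J(x,y)=b(x)K(x,y)+\nabla b(x)\cdot\nabla_xG(x,y).
\end{gather*}
Let $m_0=\frac12\min\{1,m_1,m_2\}$. The form of $\phi_0$ shows that $\omega$ is an integrable function of $d$ and that, for some $\kappa_0>0$,
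\begin{equation}\label{elem}
c\,d^{-\kappa_0}\le\omega\le Cb/d,\qquad c\,d^{\sigma}\le\Phi^\gamma\le Cd^{1-2s},\qquad\Delta(\Phi^{m_0})\le C.
\end{equation}
The last inequality holds because $\rho(\phi^{m_0})''/(\phi^{m_0})'$ has a negative limit at $0$.

\begin{lemma}\label{LJ}
For all $x\ne y$ in $\Omega$,
\begin{equation}\label{J}
J\ge\tfrac14b(x)K,\qquad J\ge c\,\omega(x)\frac{d(y)}{(R+d(x))^{N+2\sigma}}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{all} and \eqref{phi}. By \eqref{Glow} it gives
\[
J\ge c\,b(x)d(x)d(y)(R+d(x))^{-N-2\sigma-2}.
\]
Since $\omega\le Cb/d$, this implies the second bound when $R\le Ld(x)$, and also when $d(x)$ is bounded below. In the remaining case $\omega\le2|\nabla b|$, and we use $J\ge|\nabla b|\,\partial_dG$ and \eqref{far}.
\end{proof}

The next lemma says that $\Phi$ is almost stationary. It is here that the profile \eqref{h} is selected.

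\begin{lemma}\label{Lbar}
We have $|g|\le C\omega$ in $\Omega$. Near $\partial\Omega$ we have $\partial_dP\ge0$ and $bP\le Cd$.
\end{lemma}

\begin{proof}
Both $P$ and $g$ are smooth in $\Omega$, so only small $d$ matters.

\textbf{1. Reduction to the line.} Extend $\vv$ to an odd function on $\mR$, and put
\[
Z(t,\cdot)=e^{t\partial_\rho^2}\vv,\qquad\pp=\frac1{\Gamma(s)}\int_0^1Z\,t^{s-1}dt.
\]
The derivative $\vv'$ is a finite positive even measure with compact support, with density at most $C/|\rho|$ away from $0$. Hence $|Z_\rho|\le C(\sqrt t+|\rho|)^{-1}$. Also, $Z_{\rho\rho}$ is bounded for $\rho\ge\eps_0$.

Take $\tilde d\in C^\infty(\overline\Omega)$ equal to $d$ where $d\le\eps_0$ and at least $\eps_0$ elsewhere. Then $Y=e^{t\Delta}V-Z(t,\tilde d)$ has zero initial and boundary values, and for $t\le1$
\[
|(\partial_t-\Delta)Y|=\big|Z_{\rho\rho}(|\nabla\tilde d|^2-1)+Z_\rho\Delta\tilde d\big|\le C(\sqrt t+d)^{-1}.
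\]
Duhamel's formula and \eqref{H1} give $|\nabla Y|\le C\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau\le C$, so $|Y|\le Cd$. Splitting the same formula at $R=d(x)/2$ gives $|Y|\le Ct/d+C\sqrt t\,e^{-cd^2/t}\le Ct/d$. Therefore
\[
\int_0^1Y_t\,t^{s-1}dt=Y(1)+\sigma\int_0^1Y\,t^{s-2}dt=O(d^{2s-1}).
\]
The contribution of $t>1$ to $P$ is smooth in $\overline\Omega$. Using the heat equations for $e^{t\Delta}V$ and $Z$, we obtain
\begin{equation}\label{red}
\partial_dP=\pp'(d)+O(1),\qquad\Delta P=\pp''(d)+O(1+d^{2s-1}).
\end{equation}
Since $b\,d^{2s-1}\le C\omega$, it follows that $g=-(\bb\pp')'(d)+O(\omega)$.

\textbf{2. Computation on the line.} We have $\pp'=k*\vv'$, where
\[
k(\rho)=\frac1{\Gamma(s)}\int_0^1(4\pi t)^{-1/2}e^{-\rho^2/4t}\,t^{s-1}dt .
\]
Up to a smooth function, $k$ is a positive multiple of $|\rho|^{2s-1}$, $-\log|\rho|$ or $-|\rho|^{2s-1}$ in the three cases. We claim that $|(\bb\pp')'|\le C\bb'$ near $0$.

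\emph{Case $s<1/2$.} Let $a_i=(1-2s)m_i/\gamma$. Near $0$, $\bb$ and $\vv'$ are multiples of $\rho^{a_1}$ and $|\rho|^{a_2-1}$. Since $a_2+2s=1-a_1<1$, the convolution $|\rho|^{2s-1}*|\rho|^{a_2-1}$ converges, and by homogeneity it is a multiple of $|\rho|^{-a_1}$. So near $0$, $\pp'$ is the sum of a positive multiple of $1/\bb$ and a smooth function. The claim follows.

\emph{Case $s=1/2$.} Let $n=m_2/\gamma$ and $l=|\log\rho|$. Near $0$, $\vv$ and $\bb$ are multiples of $l^{-n}$ and $l^{n-1}$, and
\[
\pp''(\rho)=-c\ {\rm p.v.}\!\int_0^\infty\vv'(\tau)\frac{2\rho}{\rho^2-\tau^2}\,d\tau+O(1).
\]
The integral over $\tau<\rho/2$ equals $2\vv(\rho)/\rho+O(\rho^{-1}l^{-n-1})$. The rest is $O(\rho^{-1}l^{-n-1})$, because $\vv'+\rho|\vv''|\le C\rho^{-1}l^{-n-1}$. Thus, for some $c_*>0$,
\[
\pp''=-c_*\rho^{-1}l^{-n}+O(\rho^{-1}l^{-n-1}),\qquad\pp'=\frac{c_*}{1-n}\,l^{1-n}+O(1).
\]
The leading terms of $\bb\pp''$ and $\bb'\pp'$ cancel. What remains is $O(\rho^{-1}l^{n-2})=O(\bb')$.

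\emph{Case $s>1/2$.} Now $k$, and hence $\pp'$, is bounded. Splitting $k'*\vv'$ at distance $\rho/2$ from $\rho$ gives $|\pp''|\le C\rho^{2s-2}\le C\bb'$.

\textbf{3. The bounds on $P$.} In all cases $\partial_dP\le C/b$ by \eqref{red}. As $P=0$ on $\partial\Omega$ and $\rho^\sigma/\bb$ is nondecreasing, integration gives $P\le Cd/b$. If $s\le1/2$, then $\partial_dP\to+\infty$ at the boundary. If $s>1/2$, then \eqref{far} and \eqref{Gup} give $\partial_dP\ge c-Cd^{2s-1}$.
\end{proof}

The second formula below is a weighted form of the C\'ordoba--C\'ordoba inequality; see \cite{CI} for the unweighted one in a bounded domain.

\begin{lemma}\label{Lchain}
Let $z\in H^1_{loc}(\Omega)$ with $Vz\in L^\infty(\Omega)$. Then, for a.e.\ $x$,
\begin{equation}\label{C1}
\nabla\cG(Vz)(x)=z(x)\nabla P(x)+\int\nabla_xG(x,y)V(y)\big(z(y)-z(x)\big)dy.
\end{equation}
If $\beta$ is smooth and convex, with $\beta'$ and $\beta''$ bounded, then in the sense of distributions
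\begin{equation}\label{C2}
\begin{split}
\beta'(z)\cL(Vz)\ge{}&\cL(V\beta(z))+\big(z\beta'(z)-\beta(z)\big)g\\
&+\int J(\cdot,y)V(y)\big[\beta(z(y))-\beta(z)-\beta'(z)(z(y)-z)\big]dy.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be bounded and smooth in $\Omega$. By \eqref{semi} and Fubini's theorem, $\nabla\cG\xi(x)=\int\nabla_xG\,\xi\,dy$ if $\xi(x)=0$. If also $\nabla\xi(x)=0$, then $\cL\xi(x)=-\int J\xi\,dy$. For smooth $z$ this gives \eqref{C1}, and \eqref{C2} with equality.

In general, approximate $Vz$ by uniformly bounded smooth functions, a.e.\ and in $H^1_{loc}$. Under this convergence $\nabla\cG$ is continuous into $L^2_{loc}$, because it maps $H_0^1$ to $L^2$ and its kernel is bounded away from the diagonal. The integral in \eqref{C1} converges in $L^2_{loc}$, because $R|\nabla_xG|\le CR^{2s-N}$. For the integral in \eqref{C2} we use $J\ge0$ and Fatou's lemma.
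\end{proof}

\section{A regularized problem}\label{S3}

We need an approximation that keeps the homogeneity of the nonlocal term. For $0<\delta<1$, write
\[
w=[u]^{m_0},\qquad\hat u=u+\delta w,\qquad v=[u]^{m_2},\qquad p=\cG v,
\]
and consider
\begin{equation}\label{Pd}
\partial_t\hat u-\delta\Delta w-\dive(|u|^{m_1}\nabla p)=f\ \text{ in }\Omega_T,\qquad w=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0.
\end{equation}
Here $u$, $|u|^{m_1}$ and $v$ are powers of $w$ with exponents at least $2$.

\begin{proposition}\label{Pex}
Problem \eqref{Pd} has a solution with $w\in L^2(0,T;H_0^1)$, $\partial_t\hat u\in L^2(0,T;H^{-1})$ and
\begin{equation}\label{max}
\|\hat u(t)\|_\infty\le\|\hat u(0)\|_\infty+t\|f\|_{L^\infty(\Omega_t)}.
\end{equation}
Let $\Theta,\Psi$ be as in {\rm(II)}, with $\Theta'(u)$ a locally Lipschitz function of $w$. Then for $t_1<t_2$
\begin{equation}\label{end}
\Big[\int\Theta(u)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\Big(\delta\int\nabla w\cdot\nabla\Theta'(u)+\|\Psi(u)\|^2_{\HH^\sigma}\Big)\le\int_{t_1}^{t_2}\!\!\int f\Theta'(u)+O(\delta),
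\end{equation}
where the constant in $O(\delta)$ depends on $\Theta$, $t_2$ and the data.
\end{proposition}

\begin{proof}
Modify the three powers of $w$ for large $|w|$ so that they are bounded in $C^1$, keeping their parity and their monotonicity on $[0,\infty)$. Then $\hat u=\mathcal B(w)$, where $\mathcal B'\ge\delta$ is continuous and bounded.

Given $\xi\in L^2(0,T;H_0^1)$, put $w=\mathcal B^{-1}(\xi)$ and form the corresponding flux $F=|u|^{m_1}\nabla p$. Let $\tilde\xi$ solve the linear Dirichlet problem
\[
\partial_t\tilde\xi-\delta\dive\big(\nabla\tilde\xi/\mathcal B'(w)\big)=\dive F+f,\qquad\tilde\xi(0)=\hat u(0).
\]
We have $\|\nabla p\|_2\le C\|v\|_{\HH^\sigma}\le C\|v\|_2^s\|\nabla v\|_2^\sigma$, so $\|F\|_2$ grows sublinearly in $\|\nabla\xi\|_2$. Hence $\xi\mapsto\tilde\xi$ preserves a set $\{\|\xi\|_{L^2H_0^1}\le A_1,\ \|\xi_t\|_{L^2H^{-1}}\le A_2\}$. This set is convex and compact in $L^2(\Omega_T)$. The same interpolation inequality shows that $F$, and then $\tilde\xi$, depends continuously on $\xi$ in it. Schauder's theorem gives a fixed point.

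Let $\psi$ be Lipschitz and nondecreasing with $\psi(0)=0$. Let $\Xi$ be the function of $w$ with $\Xi'=|u|^{m_1}\psi'$ and $\Xi(0)=0$. By \eqref{form},
\begin{equation}\label{SV}
\int|u|^{m_1}\nabla p\cdot\nabla\psi(w)=\langle v,\Xi(w)\rangle_{\HH^\sigma}\ge0 .
\end{equation}
Testing with $\pm\big(\pm\hat u-\|\hat u(0)\|_\infty-\int_0^t\|f\|_\infty\big)^+$ now gives \eqref{max}. So the modification is inactive if it starts at a large enough level.

Finally take $\psi(w)=\Theta'(u)$. By the Cauchy--Schwarz inequality, the squared increment of $\Psi$ over any interval is at most the product of the increments of $v$ and $\Xi$. So \eqref{form} bounds \eqref{SV} from below by $\|\Psi(u)\|_{\HH^\sigma}^2$; this is the Stroock--Varopoulos inequality. It gives \eqref{end}.
\end{proof}

We now compare this solution with multiples of $\Phi$. Let $r=u/\Phi$. For $\lambda>0$ and $\chi\ge0$ put
\begin{gather*}
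z_\lambda=[r]^{m_2}-\lambda^{m_2},\qquad Q_\lambda(x,y)=|z_\lambda(y)|\,1_{\{z_\lambda(x)z_\lambda(y)<0\}},\\
D_\chi(\lambda)=\lambda^{m_1}\iint\chi(x)J(x,y)V(y)Q_\lambda(x,y)\,dy\,dx\ \ge0.
\end{gather*}
In the next three lemmas $\lambda$ is a positive $C^1$ function on $[t_1,t_2]\subset[0,T]$, and
\[
U=\lambda\Phi,\qquad W=U^{m_0},\qquad\hat U=U+\delta W,\qquad E^\pm=\{\pm(u-U)>0\}.
\]

\begin{lemma}\label{Lloc}
For $0\le\chi\in C_c^\infty(\Omega)$ and either sign,
\begin{equation}\label{loc}
\begin{split}
\Big[\int\chi(\hat u-\hat U)^\pm\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}D_\chi(\lambda)\le\int_{t_1}^{t_2}\Big(&\pm\int_{E^\pm}\chi\,(f-\hat U_t+\delta\Delta W-\lambda^\gamma g)\\
&-\delta\int\nabla(w-W)^\pm\cdot\nabla\chi+B_\chi^\pm\Big),
\end{split}
\end{equation}
where, with $X=b\nabla\chi$,
\[
B^\pm_\chi=\mp\int_{E^\pm}(|r|^{m_1}-\lambda^{m_1})X\cdot\nabla p-\lambda^{m_1}\int X\cdot\nabla\cG(Vz_\lambda^\pm).
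\]
\end{lemma}

\begin{proof}
With $z=z_\lambda$, the equation reads
\[
(\hat u-\hat U)_t-\delta\Delta(w-W)-\dive\big((|u|^{m_1}-U^{m_1})\nabla p\big)+\lambda^{m_1}\cL(Vz)=f-\hat U_t+\delta\Delta W-\lambda^\gamma g.
\]
Let $\beta$ be smooth and convex, with $\beta(z)=0$ for $\pm z\le0$, $\beta'(z)=\pm1$ for $\pm z\ge\eta$, and $\beta''\le2/\eta$. We test with $\chi\beta'(z)$ and let $\eta\to0$.

On $\operatorname{supp}\chi$ and for small $|z|$, each of $\hat u-\hat U$, $w-W$ and $|u|^{m_1}-U^{m_1}$ equals $z$ times a positive $C^1$ function of $(x,t,z)$. Write $\beta'(z)=F(x,t,\hat u-\hat U)$. Then $\partial_tF$ is bounded uniformly in $\eta$, and it vanishes unless the last argument is $O(\eta)$. By the chain rule, the time derivative therefore produces the first term of \eqref{loc}, up to $O(\eta)$.

In the second and third terms of the equation, the parts containing $\beta''$ are bounded below by a fixed multiple of
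\[
-\iint_{\{0<|z|<\eta\}}\chi\,(1+|\nabla p|)\,|\nabla z|\,dx\,dt,
\]
which tends to $0$. The parts containing $\nabla\chi$ converge by dominated convergence.

To the fourth term we apply \eqref{C2}. We have $|z\beta'-\beta|\le\eta$, and $\beta(z)\to z^\pm$ uniformly. The bracket in \eqref{C2} is nonnegative and tends to $|z(y)|$ when $z(x)z(y)<0$. Fatou's lemma finishes the proof.
\end{proof}

The cutoff is removed in different ways for the two signs.

\begin{lemma}\label{Lup}
We have
\begin{equation}\label{upd}
\Big[\int(\hat u-\hat U)^+\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}D_1(\lambda)\le\int_{t_1}^{t_2}\!\!\int_{E^+}\big(f-\hat U_t+C\delta\lambda^{m_0}+C\lambda^\gamma\omega\big).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{loc}, bound $\Delta W$ and $g$ by \eqref{elem} and Lemma \ref{Lbar}. In the rest of this proof constants may depend on $\|u\|_\infty$.

On $E^+$ we have $|\nabla W|+|\nabla U^{m_2}|\le C|w|/d$, and $w/d\in L^2(\Omega_T)$ by Hardy's inequality. So $(w-W)^+$, $Vz_\lambda^+$ and $\Pi:=\cG(Vz_\lambda^+)\ge0$ belong to $L^2(0,T;H_0^1)$. By Hardy's inequality again, so does $b\Pi$. By density we may then take $\chi=\min\{1,\varphi_1/\eps\}$, where $\varphi_1>0$ is the first Dirichlet eigenfunction.

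This $\chi$ is superharmonic, so the term with $\nabla(w-W)^+$ is nonpositive and $\int\nabla\chi\cdot\nabla(b\Pi)\ge0$. Also $|\nabla\chi|\le Cd^{-1}1_{\{d<C\eps\}}$. Hence
\[
B_\chi^+\le C\int_{\{d<C\eps\}}\Big(\frac{|w|}d|\nabla p|+\frac{\omega}d\,\Pi\Big).
\]
The first summand is integrable in space and time. So is the second, by \eqref{Gom} and $Vz_\lambda^+\le Cw^2$. Letting $\eps\to0$ gives \eqref{upd}.
\end{proof}

For the lower sign the flux through the boundary does not vanish, and we must show that it has the right sign. Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For small $\theta>0$ let $\chi_\theta=\zeta(\theta\log(1/d))$.

\begin{lemma}\label{Llow}
Let $u_0,f\ge0$. Then $\int_{t_1}^{t_2}B^-_{\chi_\theta}\,dt\le C\sqrt\theta$, where $C$ may depend on the data, $t_2$ and $\Lambda=\max\lambda$, but not on $\delta$ or $\theta$.
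\end{lemma}

\begin{proof}
Testing with $-w^-$ and using \eqref{SV} shows that $u\ge0$.

\textbf{1. An identity for $B^-$.} Apply \eqref{C1} to $z_\mu$ and to $z_\mu^-$. Where $r(x)\ne\mu$, this gives
\[
1_{\{r<\mu\}}\nabla p=1_{\{r<\mu\}}\,\mu^{m_2}\nabla P-\nabla\cG(Vz_\mu^-)+\int\nabla_xG\;V(y)Q_\mu\,dy .
\]
Integrate this over $0<\mu<\lambda$ with respect to $d(\mu^{m_1})$, and use
\[
\int_0^\lambda1_{\{r<\mu\}}\mu^{m_2}d(\mu^{m_1})=\frac{m_1}\gamma(\lambda^\gamma-r^\gamma)^+,\qquad
\lambda^{m_1}z_\lambda^--\int_0^\lambda z_\mu^-\,d(\mu^{m_1})=\frac{m_2}\gamma(\lambda^\gamma-r^\gamma)^+.
\]
The result is
\begin{equation}\label{Bid}
\begin{split}
B_\chi^-={}&\frac1\gamma\int(\lambda^\gamma-r^\gamma)^+\big(m_2V\cG(\dive X)-m_1X\cdot\nabla P\big)\\
&-\int_0^\lambda\iint X(x)\cdot\nabla_xG\;V(y)Q_\mu\,dy\,dx\,d(\mu^{m_1}).
\end{split}
\end{equation}

\textbf{2. The first line.} For $\chi=\chi_\theta$ we have $X=\theta|\zeta'|(b/d)\nabla d$, supported in $\Sigma=\{e^{-2/\theta}\le d\le e^{-1/\theta}\}$. Note that $\int_\Sigma d^{-1}\le C/\theta$. By Lemma \ref{Lbar}, $X\cdot\nabla P\ge0$. Since $\bb/\rho$ is nonincreasing, $\dive X\le Cb\,(\theta^2d^{-2}+\theta d^{-1})1_\Sigma$. Using $bP\le Cd$, we bound the first line of \eqref{Bid} by
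\[
\Lambda^\gamma\int P\,(\dive X)^+\le C\theta.
\]

\textbf{3. The second line.} Let $Y=(X\cdot\nabla_xG)^-$. By Lemmas \ref{Lsign} and \ref{LJ}, $Y\le C\theta J$, and $Y=0$ unless $R\le Ld(x)$. In that region $V(y)\le CV(x)$ by \eqref{phi}. So \eqref{near} and \eqref{elem} give
\[
\iint\frac{Y^2}JV(y)\le C\int|\nabla\chi_\theta|^2\Phi^\gamma d^{2s}\le C\theta^2\int_\Sigma d^{-1}\le C\theta .
\]
Distinguishing the cases $r(y)>2\Lambda$ and $r(y)\le2\Lambda$, we see that $Q_\mu\le CQ_\Lambda+CQ_\mu^{1/2}$ for $\mu\le\Lambda$. By the Cauchy--Schwarz inequality,
\[
\iint YV(y)Q_\mu\le C\theta D_1(\Lambda)+C\sqrt\theta\,\big(\mu^{-m_1}D_1(\mu)\big)^{1/2}.
\]
Lemma \ref{Lup} with constant levels gives $\int_0^{t_2}D_1(\mu)\,dt\le C$ for all $\mu\le\Lambda$. Since $\int_0^\Lambda\mu^{-m_1/2}d(\mu^{m_1})$ is finite, the lemma follows.
\end{proof}

\section{Existence of weak solutions and upper bounds}\label{S4}

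Let $u_\delta$ solve \eqref{Pd} with $T=1/\delta$. For a bounded function $u$ and $\lambda>0$, put
\[
S_\lambda^\pm(x,t)=\int J(x,y)\big([u]^{m_2}-\lambda^{m_2}V\big)^\pm(y,t)\,dy\in[0,\infty].
\]

\begin{lemma}\label{Llim}
A sequence of the $u_\delta$, with $\delta\to0$, converges a.e.\ to a weakly continuous weak solution $u$ with $\|u(t)\|_\infty\le\|u_0\|_\infty+t\|f\|_{L^\infty(\Omega_t)}$. There is a set $\cT\subset[0,\infty)$ of full measure, containing $0$, with the following properties for $t_1\in\cT$ and $t_2>t_1$. Estimates {\rm(I)} and {\rm(II)} hold with $t_1$ as initial time. For every positive $\lambda\in C^1([t_1,t_2])$,
\begin{equation}\label{Kato}
\Big[\int(u-\lambda\Phi)^\pm\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\{\pm(u-\lambda\Phi)>0\}}\Big(\pm(f-\lambda'\Phi)+C\lambda^\gamma\omega-\lambda^{m_1}S_\lambda^\mp\Big),
\end{equation}
where for the lower sign we assume $u_0,f\ge0$.
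\end{lemma}

\begin{proof}
Fix $T$. Taking $\Theta'(z)=[z]^{m_0}$ and $\Theta'(z)=[z]^\gamma$ in \eqref{end}, we bound $\sqrt\delta\,\nabla w_\delta$ in $L^2(\Omega_T)$ and $[u_\delta]^\gamma$ in $L^2(0,T;\HH^\sigma)$. By \eqref{flux}, $\partial_t\hat u_\delta$ is bounded in $L^2(0,T;H^{-k})$ for large $k$. So along a sequence, $u_\delta(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, with $u$ weakly continuous.

The bound on $[u_\delta]^\gamma$ and \eqref{max} show that spatial mollifications approximate $u_\delta$ in $L^2(\Omega_T)$, uniformly in $\delta$. Hence $u_\delta\to u$ in $L^2(\Omega_T)$. After a diagonal extraction the convergence holds a.e., and in $L^1(\Omega)$ for all $t$ in a set $\cT\ni0$ of full measure.

By \eqref{comp} and interpolation, $|u_\delta|^{m_1}$ and $[u_\delta]^{m_2}$ converge strongly in $L^2(0,T;\HH^{a_1})$ and $L^2(0,T;\HH^{a_2})$, where $a_i=(1-2s)^+m_i/\gamma$. By \eqref{flux} the fluxes converge, and $u$ is a weak solution. Lower semicontinuity gives the $L^\infty$ bound, and (II) when $\Theta''$ is bounded. In general, multiply $\Theta''$ and $\Psi'$ by $1_{\{\Theta''\le n\}}$ and let $n\to\infty$. Approximating $z^\pm$ by functions $\Theta$ gives (I).

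To prove \eqref{Kato}, suppose first that $\{u=\lambda\Phi\}$ is a null set. Then the indicators of $E^\pm$ converge a.e. Note that $D_\chi(\lambda)\ge\lambda^{m_1}\int_{E^\pm}\chi S_\lambda^\mp$. For the upper sign, let $\delta\to0$ in \eqref{upd} and use Fatou's lemma. For the lower sign, use \eqref{loc} with $\chi=\chi_\theta$ and Lemma \ref{Llow}. The viscous terms are $O(\delta)$ for fixed $\theta$. Let $\delta\to0$, and then $\theta\to0$.

For general $\lambda$, the set $\{u=\kappa\lambda\Phi\}$ is null for all but countably many $\kappa$. Let $\kappa\downarrow1$ for the upper sign and $\kappa\uparrow1$ for the lower sign.
\end{proof}

\begin{lemma}[Boundary estimate]\label{Lbdry}
Suppose that $|u|\le M$ and $|f|\le M/\tau$ in $\Omega\times(t_0,t_0+\tau)$. Then
\[
|u(t_0+\tau)|\le CM\,\frac{h(d)}{h(\ell)},\qquad\ell=\min\{1,(M^{\gamma-1}\tau)^{\frac1{2\sigma}}\}.
\]
\end{lemma}

\begin{proof}
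There is nothing to prove if $s>1/2$. Let $s\le1/2$. For a small $\kappa>0$ set
\[
\rho(t)=\kappa\ell\Big(\frac{t-t_0}\tau\Big)^{\frac1{2\sigma}},\qquad\lambda(t)=\frac{2M}{\phi(\rho(t))}.
\]
Where $d\ge\rho$ we have $u\le\lambda\Phi/2$. So a point $x$ with $u>\lambda\Phi$ has $d(x)<\rho$. For $\rho<a<\eps_0$, the part of $\{d=a\}$ within distance $3a$ of $x$ has area at least $ca^{N-1}$. By \eqref{J} and the form of $\phi_0$,
\[
S_\lambda^-(x,t)\ge c\lambda^{m_2}\omega(x)\int_\rho^{\eps_0}\vv(a)a^{-2\sigma}da\ge c\,\frac{\lambda^{m_2}\omega(x)}{\bb(\rho)} .
\]
If $\kappa$ is small, then $\bb(\rho)$ is small and $\omega(x)\ge\bb'(\rho)$. Moreover $\phi'/\phi^{\gamma+1}$ is a multiple of $\rho^{-2\sigma}$ near $0$. Hence
\[
\lambda^{m_1}S_\lambda^--C\lambda^\gamma\omega\ge c\lambda^\gamma\frac{\bb'(\rho)}{\bb(\rho)}\ge cM^\gamma\rho^{-2\sigma}\ge\frac{c\,\kappa^{-2\sigma}M}{t-t_0}.
\]
On the other hand, by \eqref{phi},
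\[
f-\lambda'\Phi(x)\le\frac M\tau+2M\rho'\,\frac{\phi'(\rho)}{\phi(\rho)}\le\frac{CM}{t-t_0}.
\]
For small $\kappa$ the integrand in \eqref{Kato}, with the upper sign, is therefore nonpositive. Since $\int(u-\lambda\Phi)^+\le CM\rho\to0$ as $t\downarrow t_0$, we get $u(t_0+\tau)\le2M\Phi/\phi(\kappa\ell)$. The same argument applies to $-u$, because \eqref{Pd} is odd in $(u,u_0,f)$.
\end{proof}

From now on $f=0$. Put $\mathcal M(t)=\sup_{t'>t}\|u(t')\|_\infty$. By weak continuity $\|u(t)\|_\infty\le\mathcal M(t)$, and by (II) equality holds for $t\in\cT$. The extinction time is $T^*=\inf\{t:\mathcal M(t)=0\}$. All our decay estimates come from one De Giorgi iteration.

\begin{lemma}\label{Lhalf}
There is $c_0>0$ with the following property. If $\mathcal M(t_0)\le M$ and
\[
|\{|u(t)|>M/4\}|\le c_0(M^{\gamma-1}\tau)^{\frac N{2\sigma}}\qquad\text{for a.e. }t\in(t_0,t_0+\tau),
\]
then $\mathcal M(t_0+\tau)\le M/2$.
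\end{lemma}

\begin{proof}
Let $k_j=M/2-2^{-j}M/4$ and $t_j=t_0+(1-2^{-j})\tau/2$. Let $\mu_j$ be the essential supremum of $|\{|u(t)|>k_j\}|$ over $(t_j,t_0+\tau)$. Use (II) with
\[
\Theta=\big((|z|-k_j)^+\big)^2,\qquad\Psi=cM^{\frac{\gamma-1}2}\big(\min\{|z|,M\}-k_j\big)^+.
\]
By \eqref{FK}, on that interval $y=\int\Theta(u)$ satisfies $y\le M^2\mu_j$ and, as a distribution, $y'\le-cM^{\gamma-1}\mu_j^{-2\sigma/N}y$. Since $y\ge c4^{-j}M^2|\{|u|>k_{j+1}\}|$, it follows that
\[
\mu_{j+1}\le C8^j(M^{\gamma-1}\tau)^{-1}\mu_j^{1+2\sigma/N}.
\]
So $\mu_j\to0$ if $c_0$ is small. Thus $|u|\le M/2$ on $(t_0+\tau/2,t_0+\tau)$, and hence at all later times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Parts (I)--(III) follow from Lemmas \ref{Llim} and \ref{Lbdry}.

Let $t_0\in\cT$. For $t>t_0$ we have $|\{|u(t)|>M/4\}|\le(4\|u(t_0)\|_q/M)^q$. By Lemma \ref{Lhalf}, the bound $\mathcal M\le M$ improves to $M/2$ within time $C_q\|u(t_0)\|_q^{2\sigma q/N}M^{-\vartheta/N}$. Summing over dyadic levels gives
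\begin{equation}\label{smooth}
\mathcal M(t_0+\tau)\le C_q\|u(t_0)\|_q^{2\sigma q/\vartheta}\tau^{-N/\vartheta}.
\end{equation}
If we bound the measure by $|\Omega|$ instead, the halving time is at most $CM^{1-\gamma}$. Summing again,
\begin{equation}\label{univ}
\mathcal M(t)\le Ct^{-\frac1{\gamma-1}}\quad\text{if }\gamma>1,\qquad T^*-t\le C\mathcal M(t)^{1-\gamma}\quad\text{if }\gamma<1 .
\end{equation}
Lemma \ref{Lbdry} on $(t/2,t)$ now gives (IV).
\end{proof}

\section{Universal lower bound}\label{S5}

In this section and the next, $u$ is as in Theorem \ref{T2}. Put
\[
y_\lambda(t)=\int(\lambda\Phi-u(t))^+,\qquad I(t)=\int u(t)^{m_2}d .
\]
We begin with three facts valid for all exponents. Since $\int_Fd\ge c|F|^2$ for every $F\subset\Omega$,
\begin{equation}\label{mom}
0\le\xi\le M,\quad\int\xi\ge\eta M\qquad\Longrightarrow\qquad\int\xi^{m_2}d\ge c\,\eta^{m_2+2}M^{m_2}.
\end{equation}
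For constant $\lambda$, \eqref{Kato} shows that $\int\min\{u,\lambda\Phi\}$ decreases at a rate of at most $C\lambda^\gamma$. Together with \eqref{mom} this gives, for $t_1\in\cT$ and some $c_1>0$,
\begin{equation}\label{keep}
\int\min\{u(t_1),\lambda\Phi\}\ge2\eta\lambda\quad\Longrightarrow\quad I\ge c\,\eta^{m_2+2}\lambda^{m_2}\ \text{ on }[t_1,t_1+c_1\eta\lambda^{1-\gamma}].
\end{equation}
Finally, \eqref{J} gives $S_\lambda^+\ge c\,\omega\,(I-C\lambda^{m_2})$. So there is $c_2>0$ such that, if $\lambda^{m_2}\le c_2I$ a.e.\ in $(t_1,t_2)$, then
\begin{equation}\label{grow}
\big[y_\lambda\big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\{u<\lambda\Phi\}}\big(\lambda'\Phi-\tfrac12\lambda^{m_1}S_\lambda^+\big),\qquad S_\lambda^+\ge cI .
\end{equation}

The next lemma will show that small holes fill quickly.

\begin{lemma}\label{Lgain}
There is $\alpha>0$ such that, if $\mu$ is small and $\int_F\Phi\le\mu$, then
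\[
\int_{\Omega\setminus F}J(x,y)V(y)\,dy\ge c\mu^{-\alpha}\qquad\text{for all }x\in\Omega .
\]
\end{lemma}

\begin{proof}
Since $\Phi$ is bounded below by a power of $d$, we have $|F|\le\frac12|B_\rho|$ with $\rho=C\mu^{\alpha_0}$, for some $\alpha_0>0$. If $d(x)\le2\rho$, the second bound in \eqref{J} shows that the integral is at least $c\,\omega(x)\ge c\rho^{-\kappa_0}$. If $d(x)>2\rho$, integrate the first bound in \eqref{J} over $B_\rho(x)\setminus F$. By \eqref{Glow} and \eqref{elem}, this gives at least $c\,\Phi(x)^\gamma\rho^{-2\sigma}\ge c\rho^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(b)} for $\gamma>1$]
The upper bound is in (IV). Let $\nu=1/(\gamma-1)$.

(i) Suppose that $t_1\in\cT$ and $\int_{\{u(t_1)>0\}}\Phi>2\eta$. This holds for $t_1=0$ and some $\eta>0$. The hypothesis of \eqref{keep} then holds for all small $\lambda$. Taking $\lambda=(c_1\eta/t)^\nu$, we find $\kappa=\kappa(\eta)>0$ such that
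\[
(\kappa t^{-\nu})^{m_2}\le c_2I(t)\qquad\text{for all large }t.
\]
In particular $T^*=\infty$.

(ii) Apply \eqref{grow} with $\lambda=\kappa t^{-\nu}$. Since $y_\lambda\le\lambda\int_{\{u<\lambda\Phi\}}\Phi$ and $\Phi\le1$, we get $y_\lambda'\le-(\nu+c\kappa^{\gamma-1})y_\lambda/t$ for large $t$. Hence $y_\lambda/\lambda\to0$, and so
\begin{equation}\label{small}
\int_{\{u(t)<\frac12\kappa t^{-\nu}\Phi\}}\Phi\longrightarrow0\qquad\text{as }t\to\infty,
\end{equation}
outside a null set of times. In particular, the hypothesis of (i) holds at some time with $\eta=\frac14\int\Phi$. Repeating both steps with this $\eta$, we may assume that $\kappa$ does not depend on $u$.

(iii) Let $T$ be large. Put
\[
\lambda_*=\tfrac14\kappa(2T)^{-\nu},\qquad\lambda_j=(1+2^{-j})\lambda_*,\qquad T_j=\tfrac12(3-2^{-j})T,
\]
and let $\mu_j$ be the essential supremum of $\int_{\{u(t)<\lambda_j\Phi\}}\Phi$ over $(T_j,2T)$. By \eqref{small}, $\mu_0\to0$ as $T\to\infty$.

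Take the constant level $\lambda=(\lambda_j+\lambda_{j+1})/2$. On $(T_j,2T)$ we have $y_\lambda\le\lambda\mu_j$, and Lemma \ref{Lgain} gives $S_\lambda^+\ge c2^{-j}\lambda^{m_2}\mu_j^{-\alpha}$. Since $\lambda^{\gamma-1}\ge c/T$, \eqref{grow} yields
\[
y_\lambda'\le-c\,2^{-j}T^{-1}\mu_j^{-\alpha}y_\lambda .
\]
Thus $y_\lambda\le C4^j\lambda\mu_j^{1+\alpha}$ on $(T_{j+1},2T)$, which gives $\mu_{j+1}\le C8^j\mu_j^{1+\alpha}$. For large $T$ we conclude that $\mu_j\to0$. So $u\ge\lambda_*\Phi$ for a.e.\ $t\in(3T/2,2T)$, and by weak continuity for every such $t$. This is the lower bound in \eqref{GHP}.
\end{proof}

\section{Lower bounds for sublinear mobility}\label{S6}

We now assume $m_1<1$. This is automatic when $\gamma\le1$.

\begin{lemma}\label{Lpos}
{\rm(i)} If $I\ge I_*>0$ a.e.\ in $(t_0,t_0+\tau)$, then
\[
u\ge c\min\big\{(I_*\tau)^{\frac1{1-m_1}},\,I_*^{\frac1{m_2}}\big\}\,\Phi\qquad\text{on }[t_0+\tau/2,t_0+\tau].
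\]
{\rm(ii)} If $t_1\in\cT$ and $u(t_1)\ge\lambda\Phi$, then $u\ge c\lambda\Phi$ on $[t_1,t_1+c\lambda^{1-\gamma}]$.
\end{lemma}

\begin{proof}
(i) Let $\bar\lambda$ be a small multiple of the minimum, and $\lambda(t)=\bar\lambda((t-t_0)/\tau)^{1/(1-m_1)}$. Then $\lambda^{m_2}\le c_2I_*$, and $\lambda'$ is at most a small multiple of $I_*\lambda^{m_1}$. So the integrand in \eqref{grow} is nonpositive. Since $y_\lambda\le C\lambda\to0$ as $t\downarrow t_0$, we get $y_\lambda=0$.

(ii) By \eqref{keep}, $I\ge c\lambda^{m_2}$ on such an interval. Apply \eqref{grow} with a small constant multiple of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(a)}]
Weak continuity gives $T^*>0$. If $t<T^*$, then $u(t')\ne0$ for some $t'>t$. By (I), $\|u\|_1\ge\|u(t')\|_1$ a.e.\ in $(0,t)$. By \eqref{mom}, $I$ has a positive lower bound there. Now use Lemma \ref{Lpos}(i) and (III).
\end{proof}

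\begin{proof}[Proof of Theorem \ref{T2}{\rm(b)} for $\gamma=1$]
Iterating Lemma \ref{Lpos}(ii) shows that $u(t_1)\ge\lambda\Phi$ implies $u(t_1+\tau)\ge ce^{-C\tau}\lambda\Phi$. Together with (a), this gives $T^*=\infty$.

Fix $t\ge0$ and let $\eta=\mathcal M(t+2)/\mathcal M(t)$. By \eqref{smooth} with $q=1$, $\|u\|_1\ge c\eta\mathcal M(t)$ a.e.\ in $(t,t+1)$. Since $1-m_1=m_2$, \eqref{mom} and Lemma \ref{Lpos} give
\begin{equation}\label{lin}
u(t+\tau)\ge ce^{-C\tau}\eta^k\mathcal M(t)\,\Phi\qquad\text{for }\tau\ge1,\quad k=1+2/m_2 .
\end{equation}
Let $\xi_i=\log(\mathcal M(2i)/\mathcal M(2i+2))\ge0$, and fix an integer $n\ge2k$. Then \eqref{lin} implies
\[
\xi_{i+1}+\dots+\xi_{i+n}\le k\xi_i+Cn .
\]
So one of the $n$ terms following $\xi_i$ is at most $\xi_i/2+C$. Iterating, we find a subsequence, with gaps at most $n$, along which eventually $\xi_i\le3C$. The same inequality then bounds the terms in between. Thus $\mathcal M(t+2)\ge c\mathcal M(t)$ for all large $t$. By \eqref{lin} and Lemma \ref{Lbdry},
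\[
c\mathcal M(t)\Phi\le u(t+1)\le C\mathcal M(t)\Phi,
\]
which implies \eqref{GHP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(b)} for $\gamma<1$]
For every $\gamma<1$ we have $T^*<\infty$ by \eqref{univ}. Put
\[
\nu=\frac1{1-\gamma},\qquad k=\max\Big\{\frac{1+N/\sigma}{1-m_1},\ \frac N{\sigma m_2}\Big\}.
\]
The hypothesis $\gamma>1-\sigma m_2/N$ is equivalent to $k<\nu$.

(i) Suppose that $\mathcal M(t)\le M$ and $\mathcal M(t+\tau)>M/2$. Let $a=M^{\gamma-1}\tau$. By Lemma \ref{Lhalf}, $|\{u>M/4\}|\ge ca^{N/(2\sigma)}$ at some time in $(t+\tau/2,t+\tau)$. In particular $a\le C$. Since $\int((u-M/8)^+)^2$ is nonincreasing, $|\{u>M/8\}|\ge ca^{N/(2\sigma)}$ a.e.\ in $(t,t+\tau/2)$. Hence $I\ge cM^{m_2}a^{N/\sigma}$ there.

Lemma \ref{Lpos}(i) gives $u\ge cMa^k\Phi$ on $[t+\tau/4,t+\tau/2]$. Lemma \ref{Lpos}(ii) then gives $T^*-t\ge c(Ma^k)^{1/\nu}$. Equivalently,
\begin{equation}\label{fast}
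\tau\le C(T^*-t)\big(M^{\gamma-1}(T^*-t)\big)^{\nu/k-1}.
\end{equation}

(ii) Fix $t<T^*$ and let $D=T^*-t$. Sum the halving times \eqref{fast} over the levels $M=2^jA_0D^\nu$, $j\ge1$. The total is at most $D/2$ if the constant $A_0$ is large. So $\mathcal M(t+D/2)\le A_0D^\nu$. Together with \eqref{univ}, this gives
\[
c(T^*-t)^\nu\le\mathcal M(t)\le C(T^*-t)^\nu\qquad\text{for }T^*/2\le t<T^* .
\]

(iii) Fix $q$ with $\vartheta>0$. For $t\in\cT\cap[T^*/2,T^*)$, estimate \eqref{smooth} with $\tau=D/2$ gives $\|u(t)\|_q\ge cD^\nu$. Since $u(t)\le CD^\nu$, also $\|u(t)\|_1\ge cD^\nu$, and \eqref{mom} gives $I(t)\ge cD^{\nu m_2}$. For $t\ge3T^*/4$, apply Lemmas \ref{Lpos}(i) and \ref{Lbdry} on $(t-D,t)$. As $\nu m_2+1=\nu(1-m_1)$, we obtain \eqref{GHP} with $t_*=3T^*/4$.
\end{proof}

\section{Appendix}

\noindent\textbf{Heat kernel.} We use two known estimates. For all $j,k\ge0$ and $t>0$,
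\begin{equation}\label{H1}
|\nabla_x^j\nabla_y^kH(t,x,y)|\le C_{jk}\,t^{-\frac{N+j+k}2}e^{-ct-cR^2/t}.
\end{equation}
This is the Gaussian bound combined with local regularity up to the boundary for the heat equation \cite[Chapter IV]{LSU}. For $0<t\le2(\operatorname{diam}\Omega)^2$, by \cite{Zh,So},
\begin{equation}\label{H2}
H(t,x,y)\ge c\min\Big\{1,\frac{d(x)d(y)}t\Big\}t^{-\frac N2}e^{-CR^2/t}.
\end{equation}
Integrating \eqref{H1} in $t$ gives $K\le CR^{-N-2\sigma}$, and $|\nabla_x^j\nabla_y^kG|\le C_{jk}R^{2s-N-j-k}$ for $j\ge1$. Since $\nabla_x^jG$ vanishes for $y\in\partial\Omega$, this yields \eqref{Gup}. Integrating \eqref{H2} over $R^2<t<2R^2$ yields \eqref{Glow}.

In Lemma \ref{Lup} we also used
\begin{equation}\label{Gom}
\int_{\{d<\eps_0\}}G(x,y)\frac{\omega(x)}{d(x)}\,dx\le\frac C{d(y)^2}.
\end{equation}
Where $d(x)\ge d(y)/2$ we have $\omega(x)/d(x)\le Cd(y)^{-2}$, and $\int G\,dx\le C$. Where $d(x)<d(y)/2$, \eqref{Gup} gives $G/d(x)\le CR^{2s-N-1}$. The integral of this over each level surface of $d$ in that region is at most $Cd(y)^{2s-2}$. Since $\omega$ is an integrable function of $d$, \eqref{Gom} follows.

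\medskip
\noindent\textbf{The spaces $\HH^\theta$.} For $0\le\theta\le1$, $\HH^\theta$ is the interpolation space between $L^2$ and $H_0^1$. It consists of the functions in $H^\theta(\mR^N)$ that vanish outside $\Omega$, with equivalent norms \cite[Chapter 1]{LM}. From \eqref{semi} one has
\begin{equation}\label{form}
\langle\xi,\eta\rangle_{\HH^\sigma}=\frac12\iint K(x,y)\big(\xi(x)-\xi(y)\big)\big(\eta(x)-\eta(y)\big)+\int k_\Omega\,\xi\eta,\qquad k_\Omega\ge0;
\end{equation}
see \cite{SV}. Since $\int_{\mR^N\setminus F}R^{-N-2\sigma}dy\ge c|F|^{-2\sigma/N}$ for all $x$ and $F$, we also have
\begin{equation}\label{FK}
\|\xi\|_{\HH^\sigma}^2\ge c\,|\{\xi\ne0\}|^{-2\sigma/N}\|\xi\|_2^2 .
\end{equation}

\medskip
\noindent\textbf{The flux.} The functions $|u|^{m_1}$ and $[u]^{m_2}$ are H\"older functions of $[u]^\gamma$, with exponents $m_1/\gamma$ and $m_2/\gamma$. Estimating their $L^2$ moduli of continuity by H\"older's inequality gives
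\begin{equation}\label{comp}
\big\||u|^{m_1}\big\|_{\HH^{\theta_1}}\le C_{\theta_1}\|[u]^\gamma\|_{\HH^\sigma}^{m_1/\gamma},\qquad\|[u]^{m_2}\|_{\HH^{\theta_2}}\le C_{\theta_2}\|[u]^\gamma\|_{\HH^\sigma}^{m_2/\gamma}
\end{equation}
for $0\le\theta_i<\sigma m_i/\gamma$. The exponents $a_i=(1-2s)^+m_i/\gamma$ are in this range, and $\cG$ maps $\HH^{a_2}$ into $\HH^{1-a_1}$. So the duality between $H^{-a_1}(\mR^N)$ and $H^{a_1}(\mR^N)$ defines the bracket in Definition 1, and
\begin{equation}\label{flux}
\begin{split}
\big|\big\langle\nabla\cG[u]^{m_2},|u|^{m_1}\nabla\varphi\big\rangle\big|&\le C\|[u]^{m_2}\|_{\HH^{a_2}}\big\||u|^{m_1}\big\|_{\HH^{a_1}}\|\varphi\|_{W^{2,\infty}}\\
&\le C\|[u]^\gamma\|_{\HH^\sigma}\|\varphi\|_{W^{2,\infty}}.
\end{split}
\end{equation}

\section*{Comments and related problems}

\noindent$\bullet$ The theorems hold for every limit of the approximation \eqref{Pd}, which differs from the one in \cite{NV}. We prove no uniqueness result, and we do not claim the estimates for all weak solutions. The proofs of (III), (IV) and Theorem \ref{T2} use only the properties listed in Lemma \ref{Llim}, for $u$ and $-u$.

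\smallskip
\noindent$\bullet$ For $\gamma\le1-\sigma m_2/N$ we obtain the exact boundary profile but not the exact extinction rate. We do not claim that this threshold is optimal. Some restriction is to be expected, as for the local fast diffusion equation \cite{DKV}.

\smallskip
\noindent$\bullet$ For $\gamma>1$, \eqref{GHP} traps $t^{1/(\gamma-1)}u(t)$ between two fixed multiples of $h(d)$. We have not been able to decide whether it converges to a unique profile.

\noindent{\sc Keywords.} Nonlocal pressure, spectral fractional Laplacian, boundary behaviour, global Harnack principle.

\smallskip
\noindent{\sc Mathematics Subject Classification.} 35R11, 35K65, 35B45, 35B40.

\end{document}
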